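\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Sm}{S^{melo}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf Melonic Turbulence at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study cubic resonant systems with Gaussian couplings and Gaussian initial data spread over $N$ modes. Dartois, Evnin, Lionni, Rivasseau and Valette showed that melonic graphs dominate each order of the time series of the averaged Sobolev norms, and that their sum converges and grows for a short time. We prove that this sum continues analytically to all real times and that it describes the actual flow. On every bounded time interval, the averaged norms equal their melonic approximation up to a relative error $N^{-1+\varepsilon}$, and single realizations deviate from it by $N^{-1/2+\varepsilon}$. When the energy per particle is small, we also find the long-time behavior of the melonic approximation: the norm of order $\gamma>1$ grows like $t^{\gamma-1}$, and all the energy escapes to infinity. For initial data in two narrow bands, the random flow obeys this growth law on arbitrarily long time intervals.
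\end{abstract}

\tableofcontents

\section{Introduction}

Random couplings have long been used to make non-linear dynamics tractable. Kraichnan argued that his direct interaction approximation becomes exact for a system with many randomly coupled modes \cite{Kraichnan}. The graphs that it retains are the melonic graphs of random tensor theory \cite{BGRR}, and the resulting equations are classical analogs of those of the Sachdev-Ye-Kitaev model \cite{HR,RS}. For the Langevin dynamics of spherical spin glasses, equations of the same type were derived rigorously by Ben Arous, Dembo and Guionnet \cite{BDG}, and their long-time behavior at high temperature was found in \cite{DGM}.

Dartois, Evnin, Lionni, Rivasseau and Valette \cite{DELRV} brought this point of view to the resonant systems
\begin{equation}\label{flow}
i\,\frac{d\alpha_j}{dt}=\sum_{j+j'=k+k'}C_{jj'kk'}\,\bar\alpha_{j'}\alpha_k\alpha_{k'},\qquad j,j',k,k'\ge0,
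\end{equation}
which model weakly non-linear waves in harmonic traps and in Anti-de Sitter spacetime. They took Gaussian couplings and Gaussian initial data occupying about $N$ modes, and expanded the averages of the Sobolev norms $S_\gamma=\sum_j j^\gamma|\alpha_j|^2$ in powers of $t$. They proved that melonic graphs dominate each coefficient as $N\to\infty$, that the melonic series converges in a small disk, and that its sum increases for a short time when $\gamma>1$.

This leaves three questions. Does the melonic sum blow up at a real critical time? Is it close to the true averaged norm, which was not known to be finite and whose time series is suspected to diverge? Does the cascade go on forever? The first two are raised in \cite{DELRV}, and we answer both. We answer the third when the energy per particle is small.

Unbounded Sobolev norms are known for resonant systems with special algebraic structure \cite{GG,BG}. Biasi, Cownden, Evnin and Iturbe Jabaloyes \cite{BCEI} recently extended this to systems in which most couplings are random, while a structured subset preserves an invariant manifold. Here no coupling is structured. Our mechanism is instead the one found by Escobedo and Vel\'azquez \cite{EV} and by Kierkels and Vel\'azquez \cite{KV} in the wave kinetic equation: collisions with a condensate increase convex moments. The melonic equations have memory and their collision term has no sign, so most of the work goes into showing that this mechanism survives.

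Our comparison with the true flow uses concentration of measure and Gaussian integration by parts, in the spirit of \cite{BDG}. The additional difficulties are the infinite number of modes, a non-linearity that is unbounded on $\ell^2$, and the absence of noise and damping.

\section{Resonant systems}

\subsection{The model}

Let $\cQ$ be the set of quadruples $q$ of non-negative integers with $q_1+q_2=q_3+q_4$, and put $|q|=\max_iq_i$. Equation \eqref{flow} reads
\[
\dot\alpha=F_C(\alpha),\qquad F_C(\alpha)_j=-i\sum_{q\in\cQ,\;q_1=j}C_q\,\bar\alpha_{q_2}\alpha_{q_3}\alpha_{q_4}.
\]
Let $\pi$ run over the eight permutations that preserve the pairing $\{\{1,2\},\{3,4\}\}$, and let $e_q$ be the coordinate tensors. The ensemble of \cite{DELRV} is
\begin{equation}\label{ensemble}
C=\sum_{q\in\cQ}G_qB^q,\qquad B^q=\frac18\sum_\pi e_{\pi q},
\end{equation}
with independent standard real Gaussians $G_q$.

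A \emph{profile} is a probability vector $n=(n_j)_{j\ge0}$ with all moments finite. The initial values $\alpha_j(0)$ are centered circular complex Gaussians of variance $n_j$, independent of each other and of $C$. Given a scale $N\ge1$, we write
\[
\jb{j}=1+j/N,\qquad |x|_\gamma=\sum_j\jb j^\gamma|x_j| .
\]
Thus $|x|_0$ is the $\ell^1$ norm, and $\|x\|$ will be the Euclidean norm. A family of profiles indexed by $N\ge2$ is \emph{admissible} if $n_j\le1/N$ and $\sup_N|n|_\gamma<\infty$ for every $\gamma$. The geometric profiles of \cite{DELRV},
\begin{equation}\label{geom}
n_j=p^j/N,\qquad N=1/(1-p),
\end{equation}
are admissible.

We set $\bar S_\gamma=\E S_\gamma$. As in \cite[Section 4.5]{DELRV}, $\Sm_\gamma$ is the sum, at fixed $N$, of the melonic graphs in the time series of $\bar S_\gamma$. For admissible profiles and $\gamma\ge1$, both are of order $N^\gamma$ at $t=0$. Our first result rules out a real critical time.

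\begin{theorem}\label{T1}
For every profile and every $\gamma\ge0$, the melonic series $\Sm_\gamma(t)$ continues to a real analytic function on $\mathbb R$. For each $T$, the function $N^{-\gamma}\Sm_\gamma$ is holomorphic and bounded in a complex neighborhood of $[-T,T]$. The neighborhood and the bound depend only on $T$, $\gamma$ and an upper bound for $|n|_\gamma$.
\end{theorem}

The second result bounds all non-melonic effects.

\begin{theorem}\label{T2}
For almost every $C$, equation \eqref{flow} has a unique global solution for every initial condition with $S_1<\infty$. For an admissible family of profiles and any $\gamma\ge0$, $k\ge1$, $T,\varepsilon>0$, there is a constant $K$ such that, for all $N$ and all $|t|\le T$,
\[
\bigl|\bar S_\gamma(t)-\Sm_\gamma(t)\bigr|\le KN^{\gamma-1+\varepsilon},\qquad
\bigl\|S_\gamma(t)-\Sm_\gamma(t)\bigr\|_{L^k}\le KN^{\gamma-1/2+\varepsilon}.
\]
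\end{theorem}

The power $N^{\gamma-1}$ is that of the non-melonic graphs of order $t^2$ in \cite[Section 3]{DELRV}. The third result gives an infinite cascade, with its exact growth exponent.

\begin{theorem}\label{T3}
There is an absolute constant $E_0\in(0,1)$ with the following property. If the energy $E=\sum_jjn_j$ lies in $(0,E_0]$, then for every $\gamma>1$ and all $t\ge0$,
\[
K^{-1}E\,(1+Et)^{\gamma-1}\le\Sm_\gamma(t)\le K E\,(1+Et)^{\gamma-1}.
\]
The constant $K$ depends only on $\gamma$ and an upper bound for $E^{-1}\sum_jj^{\gamma+2}n_j$. Moreover, the melonic occupation number of the mode $0$ tends to $1$ as $t\to\infty$.
\end{theorem}

This covers \eqref{geom} for small $p$. It also applies to the true flow at large $N$, if each mode is replaced by a band of modes. For integers $N,\Lambda\ge2$, put $\ell=\Lambda N$ and consider the profile
\begin{equation}\label{bands}
n_j=\frac{1-E_0}{N}\,\mathbf 1_{[\ell,\ell+N)}(j)+\frac{E_0}{N}\,\mathbf 1_{[3\ell,3\ell+N)}(j).
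\end{equation}

\begin{theorem}\label{T4}
For every $\gamma>1$ there are a constant $K$ and a function $\sigma_\gamma$ on $[0,\infty)$, with $K^{-1}\le\sigma_\gamma(t)/(1+t)^{\gamma-1}\le K$, such that the flow with profile \eqref{bands} satisfies
\[
\lim_{\Lambda\to\infty}\ \limsup_{N\to\infty}\ \sup_{0\le t\le T}\E\bigl|\ell^{-\gamma}S_\gamma(t)-\sigma_\gamma(t)\bigr|=0\qquad\text{for every }T.
\]
\end{theorem}

In particular, almost every system \eqref{flow} has solutions along which $S_\gamma$ is multiplied by an arbitrarily large factor, as in \cite{CKSTT} for the non-linear Schr\"odinger equation. Two problems remain open.
\begin{itemize}
\item We do not prove unbounded growth for \eqref{geom} with $p$ close to $1$. Theorems \ref{T1} and \ref{T2} apply to that profile at all times, but growth is only established on an initial interval (Remark \ref{short}).
\item In Theorem \ref{T4} the initial data depend on the time horizon. It does not provide a single unbounded orbit of \eqref{flow}.
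\end{itemize}

\head{Conventions.} The letter $K$ denotes a positive constant that may change from line to line. We put $\Delta\varphi(q)=\varphi_{q_1}+\varphi_{q_2}-\varphi_{q_3}-\varphi_{q_4}$. If non-negative numbers with $x_1+x_2=x_3+x_4$ are rearranged as $x_{(1)}\ge\dots\ge x_{(4)}$, then $x_{(1)}-x_{(2)}=x_{(3)}-x_{(4)}$. Hence $x_{(1)}\le2x_{(2)}$, and
\begin{equation}\label{delta}
|x_1^\gamma+x_2^\gamma-x_3^\gamma-x_4^\gamma|\le
\begin{cases}\gamma\,x_{(1)}^{\gamma-1}x_{(3)},&\gamma\ge1,\\[2pt] x_{(3)}^\gamma,&0<\gamma\le1.\end{cases}
\end{equation}
Since $C$ and $-C$ have the same law, it suffices to consider $t\ge0$.

\subsection{Summation of the melonic graphs}

Kernels $X(t,s)$ are continuous and symmetric, and a kernel defined for $t\ge s$ is extended by symmetry. Products of kernels are pointwise. We write $X\succeq0$ if $X$ is positive semi-definite. This property is preserved by products, and it implies $|X(t,s)|\le\frac12(X(t,t)+X(s,s))$.

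The \emph{resolvent} $r_j$ of a kernel $\Gamma_j$ is defined by
\begin{equation}\label{SDr}
\partial_tr_j(t,s)=-\int_s^t\Gamma_j(t,u)\,r_j(u,s)\,du,\qquad r_j(s,s)=1,\qquad t\ge s.
\end{equation}
For a number $y$ and a kernel $\Xi$, we put
\[
\cR_j[y,\Xi](t,s)=y\,r_j(t,0)r_j(s,0)+\int_0^t\!\!\int_0^s r_j(t,u)\,\Xi(u,v)\,r_j(s,v)\,dv\,du .
\]
The melonic equations consist of \eqref{SDr} and
\begin{gather}
c_j=\cR_j[n_j,D_j],\label{SDc}\\
\Gamma_j=\Gamma_j(c,r)=\frac14\sum_{q_1=j}\bigl(2c_{q_2}r_{q_3}-r_{q_2}c_{q_3}\bigr)c_{q_4},\qquad
D_j=D_j(c)=\frac14\sum_{q_1=j}c_{q_2}c_{q_3}c_{q_4}.\label{SDself}
\end{gather}
They are the direct interaction equations of the model.

\begin{lemma}\label{graphs}
As formal series in $t$, $\Sm_\gamma(t)=\sum_jj^\gamma c_j(t,t)$.
\end{lemma}

\proof We use the graphs of \cite[Sections 2 and 4.1]{DELRV}. For a graph with $h$ vertices, summing $t^h/h!$ over heap-orderings amounts to integrating over vertex times in $[0,t]$ that decrease along solid edges away from the root. Melonic graphs are generated by insertions of types I, II, III on dashed edges and of types IIs, IIIs on solid edges. Let $r_j(t,s)$ and $c_j(t,s)$ be the sums of the graphs generated from a solid edge and from a dashed edge, of momentum $j$ and with end times $t,s$.

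By induction on the number of insertions, these graphs are exactly the chains of melons whose three inner lines are again graphs of the two kinds, and this decomposition is unique. A melon with one inner line of the solid kind has weight $+1/8$ in two cases (type IIs) and $-1/8$ in four cases (type IIIs). These sum to $-\Gamma_j$. Types II and III are the same melons, placed on either side of a dashed edge. A melon with three inner lines of the dashed kind has weight $+1/8$ in two cases (type I). These sum to $D_j$.

A chain of the solid kind contains only melons $-\Gamma_j$, which gives \eqref{SDr}. A chain of the dashed kind consists of two chains of the solid kind, joined by a dashed edge of weight $n_j$ or by a melon $D_j$. This gives \eqref{SDc}. \qed

\begin{lemma}\label{volt}
Let $r_j$ be the resolvent of a real kernel $\Gamma_j$, and let $Y=\cR_j[y,\Xi]$. If $y\ge0$ and $\Xi\succeq0$, then $Y\succeq0$. In general,
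\begin{align}
\partial_tY(t,s)&=-\int_0^t\Gamma_j(t,u)Y(u,s)\,du+\int_0^s\Xi(t,u)\,r_j(s,u)\,du,\label{ode}\\
Y(t,t)&=y+\iint_{[0,t]^2}(\Xi\,r_j-\Gamma_jY),\label{balance}\\
r_j&=\cR_j[1,\Gamma_j].\label{ward}
\end{align}
\end{lemma}

\proof Positivity is clear from the definition. Differentiation gives \eqref{ode}, and integrating it along the diagonal gives \eqref{balance}. The Neumann series for $r_j$ shows that $\partial_ur_j(t,u)=\int_u^tr_j(t,v)\Gamma_j(v,u)\,dv$. For $s\le t$, integrating $\partial_u[r_j(t,u)r_j(s,u)]$ over $[0,s]$ then gives \eqref{ward}. \qed

\subsection{Global solution and analyticity}

\begin{proposition}\label{global}
For every profile, equations \eqref{SDr}--\eqref{SDself} have a unique solution on $[0,\infty)^2$ with $r$ continuous in $\ell^\infty$ and $c$ continuous in each norm $|\cdot|_\gamma$. It satisfies $c_j\succeq0$,
\[
\sum_jc_j(t,t)=1,\qquad\sum_jj\,c_j(t,t)=\sum_jj\,n_j,\qquad|r_j(t,s)|\le\cosh\bigl(\sqrt3\,(t-s)\bigr),
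\]
and $|c(t,s)|_\gamma\le K_{T,\gamma}|n|_\gamma$ for $t,s\le T$.
\end{proposition}

\proof For $Z=(r,c)$, let $\|Z\|_\tau$ be the supremum of $\|r\|_\infty+|c|_\gamma$ on $[0,\tau]^2$. Let $\cF(Z)$ be the pair formed by the resolvents of $\Gamma_j(c,r)$ and the corresponding kernels $\cR_j[n_j,D_j(c)]$. Three indices of a resonant quadruple determine the fourth, so
\begin{equation}\label{tri}
\|\Gamma\|_\infty\le\tfrac34|c|_0^2\,\|r\|_\infty,\qquad|D|_\gamma\le K|c|_0^2\,|c|_\gamma .
\end{equation}
The same bounds for the underlying trilinear maps give, on bounded sets,
\begin{equation}\label{lip}
\|\cF(Z)-\cF(Z')\|_\tau\le K\int_0^\tau\|Z-Z'\|_u\,du .
\end{equation}
This implies uniqueness.

Suppose that a solution with $c_j\succeq0$ is given on $[0,\tau]^2$, where $\tau=0$ is allowed. Consider the pairs on $[0,\tau+h]^2$ that extend it, have $c_j\succeq0$, and lie within distance $1$ of $Z(\min(t,\tau),\min(s,\tau))$. For small $h$, depending only on bounds for $\tau$ and $\|Z\|_\tau$, the map $\cF$ is a contraction of this closed set. It therefore remains to prove the stated bounds.

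Multiply \eqref{balance} for $Y=c_j$ by a sequence $\varphi_j$ of polynomial growth, sum over $j$, and relabel the indices so that $r$ carries $q_1$. This gives
\begin{equation}\label{moment}
\sum_j\varphi_j\bigl(c_j(T,T)-n_j\bigr)=\frac14\iint_{[0,T]^2}\sum_{q\in\cQ}\Delta\varphi(q)\,r_{q_1}c_{q_2}c_{q_3}c_{q_4}.
\end{equation}
Taking $\varphi_j=1$ and $\varphi_j=j$ gives the conservation laws. Positivity then yields $|c(t,s)|_0\le1$.

Let $\rho(\tau)$ be the supremum of $\|r(t,s)\|_\infty$ over $|t-s|\le\tau$ in the domain of the solution. By \eqref{SDr} and \eqref{tri}, $\rho\le1+\theta\int_0^\tau\rho*\rho$ with $\theta=3/4$. The corresponding equality is solved by a series with Catalan coefficients, so Gronwall's lemma gives
\begin{equation}\label{catalan}
\rho(\tau)\le\sum_{k\ge0}\frac1{k+1}\binom{2k}k\frac{\theta^k\tau^{2k}}{(2k)!}\le\cosh(2\sqrt\theta\,\tau).
\end{equation}
The bound on $|c|_\gamma$ now follows from \eqref{SDc}, \eqref{tri} and Gronwall's lemma. \qed

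\medskip
The use of positivity is a form of the classical realizability of the direct interaction approximation \cite{Leith}.

\head{Proof of Theorem \ref{T1}.} Multiply $\Gamma$ and $D$ by $\lambda^2$ and work on $[0,1]^2$. The resulting map $\cF_\lambda(Z)$ is entire in $(\lambda,Z)$ and bounded on bounded sets. For real $\lambda$, its fixed point is $Z_\lambda(t,s)=Z(|\lambda|t,|\lambda|s)$, which is bounded for $|\lambda|\le T$ by Proposition \ref{global}. By \eqref{lip}, the operator $1-\partial_Z\cF_\lambda$ has an inverse of norm at most $e^K$ there.

The holomorphic implicit function theorem extends $Z_\lambda$ to a disk around each point of $[-T,T]$. The radius and the bound depend only on $T$, $\gamma$ and a bound for $|n|_\gamma$. These extensions agree for real $\lambda$, hence on the overlaps. By Lemma \ref{graphs}, $\sum_jj^\gamma c_{\lambda,j}(1,1)$ is the required continuation. \qed

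\begin{remark}\label{short}
For the profile \eqref{geom}, symmetrizing \eqref{moment} shows that the coefficient of $t^2$ in $\Sm_\gamma$ is
\[
\frac1{16}\sum_qn_{q_1}n_{q_2}n_{q_3}n_{q_4}\,\Delta(j^\gamma)(q)\,\Delta(1/n_j)(q).
\]
For $\gamma>1$ every term is non-negative by convexity. For $N\ge2$, the terms with $q_2\le N$ and $q_3,q_4\in[2N,3N]$ contribute at least $N^\gamma/K$. By Theorem \ref{T1}, the even function $\Sm_\gamma$ then has second derivative at least $N^\gamma/K$ on an interval $[0,\tau]$ independent of $N$. By Theorem \ref{T2}, for fixed $0\le t_1<t_2\le\tau$, the true flow has $S_\gamma(t_2)>S_\gamma(t_1)$ with probability tending to $1$.
\end{remark}

\section{Existence of the random flow}\label{flowsec}

In this section $N\ge2$, and $W_\gamma(\alpha)=\sum_j\jb j^\gamma|\alpha_j|^2$. The cutoffs $L$ are of the form $2^lN$. We let $C^L$ be the restriction of $C$ to $|q|\le L$, and $\alpha^L$ the flow of $F_{C^L}$. This flow moves finitely many modes and conserves $W_0$ and $W_1$, so it is global. The letter $\kappa$ denotes random variables that depend on $C$ but not on $L$, with $\|\kappa\|_{L^k}\le K_{k,\gamma}\sqrt{\log N}$ for all $k$.

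The injective norm $\|B\|_\inj$ of a tensor is the supremum of $|\sum_qB_q\prod_iu^i_{q_i}|$ over four complex unit vectors $u^i$.

\begin{proposition}\label{wp}
Almost surely, for all data with $W_1<\infty$, the flows $\alpha^L$ converge to a global solution $\alpha$ of \eqref{flow}. It is the only solution that is continuous in $\ell^2$ and has $W_1$ locally bounded. For $\gamma\ge1$, with $W_0$ and $W_1$ evaluated at $t=0$,
\begin{align}
W_\gamma(\alpha(t))&\le W_\gamma(\alpha(0))\,(1+\kappa W_1t)^{4\gamma},\label{poly}\\
\|\alpha(t)-\alpha^L(t)\|&\le\kappa\,t\,e^{3tW_0\|C^L\|_\inj}\,(N/L)^{\gamma/4}\sup_{u\le t}W_\gamma(\alpha(u))^{3/2}.\label{trunc}
\end{align}
\end{proposition}

In particular, $\bar S_\gamma(t)$ is finite for all $t$. The proof rests on the following lemma. Bounds of this kind for general variance profiles are given in \cite{Boe,DW}. A direct proof is in Appendix \ref{app}.

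\begin{lemma}\label{injlem}
Let $\mu_q\in[-1,1]$ be deterministic and vanish for $|q|>L$. There is an absolute constant $K$ such that, for all $x\ge1$,
\[
\mathbb P\bigl(\|(\mu_qC_q)\|_\inj>Kx\sqrt{\log L}\bigr)\le L^{-x^2}.
\]
\end{lemma}

\head{Proof of Proposition \ref{wp}.} Split $\cQ$ into $\{|q|\le N\}$ and the shells $2^{l-1}N<|q|\le2^lN$, $l\ge1$. On the $l$th shell, the injective norm in Lemma \ref{injlem} has moments $O(\sqrt{l\log N})$. Also, one of $q_3,q_4$ exceeds $2^{l-2}N$ there. Summing over the shells, we get for $L\le L'\le\infty$
\[
\|F_{C^{L'}}(\alpha)-F_{C^L}(\alpha)\|\le\kappa\,(N/L)^{\gamma/4}\,W_\gamma(\alpha)^{3/2}.
\]
The map $F_{C^L}$ has Lipschitz constant $3W_0\|C^L\|_\inj$ on the ball of radius $\sqrt{W_0}$. Gronwall's lemma therefore gives \eqref{trunc} with $\alpha^{L'}$ in place of $\alpha$.

By Lemma \ref{injlem}, $\|C^L\|_\inj=O(\sqrt{\log L})$ almost surely. So for $\gamma=1$ the right-hand side tends to $0$ as $L\to\infty$, and the flows $\alpha^L$ converge to a solution. The same estimate compares $\alpha^L$ with any solution having $W_1$ locally bounded. This gives uniqueness, as in Yudovich's argument \cite{Yud}, and also \eqref{trunc}.

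To prove \eqref{poly}, take $\varphi_j=\jb j^\gamma$. Along $\alpha^L$,
\[
\dot W_\gamma=\frac12\,\mathrm{Im}\sum_{|q|\le L}\Delta\varphi(q)\,C_q\,\bar\alpha_{q_1}\bar\alpha_{q_2}\alpha_{q_3}\alpha_{q_4}.
\]
Applying \eqref{delta} to $x_i=\jb{q_i}$ gives
\[
|\Delta\varphi(q)|\le K\,x_{(1)}^{-1/4}\,(x_{(1)}x_{(2)})^{\gamma/2-1/8}\,x_{(3)}^{1/2}.
\]
Split the sum according to the ordering of the four indices, and apply Lemma \ref{injlem} on each shell. The factor $x_{(1)}^{-1/4}$ makes the shells summable, and we obtain
\[
|\dot W_\gamma|\le\kappa\,W_{\gamma-1/4}\,(W_0W_1)^{1/2}\le\kappa\,W_1^{1+1/(4\gamma)}\,W_\gamma^{1-1/(4\gamma)}.
\]
Integrating and using $W_1\le W_\gamma(\alpha(0))$ gives \eqref{poly} for $\alpha^L$. Fatou's lemma gives it for $\alpha$. \qed

\section{Melonic dominance beyond perturbation theory}

In this section we prove Theorem \ref{T2}. We first show that a regularized flow has well concentrated observables (Section \ref{secreg}). We deduce that its correlation and response nearly solve the melonic equations (Section \ref{secibp}), and conclude by stability (Section \ref{secstab}). By Theorem \ref{T1} and \eqref{poly}, we may assume that $N$ is large.

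\subsection{A regularized flow}\label{secreg}

Fix $T$, a small $\delta>0$ and a large $A$, and choose $L\in[N^{1+\delta},2N^{1+\delta})$. By Lemma \ref{injlem} and Gaussian concentration, the event
\[
\Omega=\{\|C^L\|_\inj<\kappa_0,\ \|\alpha(0)\|<2\},\qquad\kappa_0=K_A\sqrt{\log N},
\]
has probability at least $1-KN^{-A}$.

Keep only the modes $j\le L$. Replace $C^L$ by its Euclidean projection $\tilde C$ on the convex set of symmetric tensors with injective norm at most $\kappa_0$. Replace $\alpha(0)$ by its projection on the ball of radius $2$. Both projections are $1$-Lipschitz and act trivially on $\Omega$. Until the end of the proof of Proposition \ref{stab}, $\alpha$ denotes the flow defined by these modified data.

Let $\Phi(t,s)$ be the differential of this flow from time $s$ to time $t$. Its operator norm is at most $e^{12\kappa_0(t-s)}$. It is real-linear, and we write $\Phi h=\Phi^+h+\Phi^-\bar h$. Let $\xi$ be an independent circular Gaussian vector with independent entries of variance $1/N$. For fixed $s$, put $\beta(t)=\Phi(t,s)\xi$. For $j\le L$ define
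\[
\tilde c_j(t,s)=\E\,\alpha_j(t)\bar\alpha_j(s),\qquad\tilde r_j(t,s)=\E\,\Phi^+_{jj}(t,s)=N\,\E\,\beta_j(t)\bar\xi_j,
\]
and set both to $0$ for $j>L$.

The law of the modified data is invariant under a common phase rotation of $\alpha(0)$ and $\xi$, under $\xi\mapsto-\xi$, and under $(\tilde C,\alpha(0),\xi)\mapsto(-\tilde C,\bar\alpha(0),\bar\xi)$. The last symmetry shows that $\tilde c$ and $\tilde r$ are real.

\head{Regular quantities.} We write $X\prec y$ if $\|X\|_{L^k}\le K_kN^{K_0\delta}y$ for every $k$, uniformly in the times and other parameters. Here $K_0$ is absolute, while $K_k$ may depend on $\delta$, $T$ and $A$. For instance, $L\prec N$ and $e^{K\sqrt{\log N}}\prec1$.

Let $\nabla$ be the differential with respect to the standard Gaussians that define $C^L$, $\alpha(0)$ and $\xi$. A random scalar, vector or operator $X$ is \emph{regular} if $\|X\|\prec1$ and $\|\nabla X\|\prec N^{-1/2}$. We use Pisier's inequality \cite[Theorem 2.2]{Pisier}: a locally Lipschitz function $f$ of standard Gaussians satisfies
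\begin{equation}\label{pisier}
\|f-\E f\|_{L^k}\le K\sqrt k\,\|\nabla f\|_{L^k},\qquad k\ge2.
\end{equation}
Thus a regular scalar has fluctuations $\prec N^{-1/2}$. Taking $k\ge1/\delta$ in \eqref{pisier} also shows that a centered regular vector has $\|X\|_\infty\prec N^{-1/2}$.

If $\tilde C$ varies by $B$ and $\alpha(0)$ by $h$, then
\begin{align}
\dd\alpha(t)&=\Phi(t,0)h+\int_0^t\Phi(t,u)F_B(\alpha(u))\,du,\label{va}\\
\dd\Phi(t,s)&=\int_s^t\Phi(t,u)\Bigl[F'_B(\alpha(u))+F''_{\tilde C}(\alpha(u))\bigl(\dd\alpha(u),\cdot\,\bigr)\Bigr]\Phi(u,s)\,du.\label{vp}
\end{align}
For $h=0$ and fixed $\xi$, it follows that
\begin{equation}\label{vb}
\dd\beta(t)=\int_s^t\Phi(t,u)F'_B(\alpha(u))\beta(u)\,du+\int_0^t\Psi(t,u)F_B(\alpha(u))\,du,
\end{equation}
where
\[
\Psi(t,u)=\int_{\max(s,u)}^t\Phi(t,v)\,F''_{\tilde C}(\alpha(v))\bigl(\beta(v),\Phi(v,u)\,\cdot\,\bigr)\,dv.
\]

\begin{lemma}\label{regular}
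The vectors $\alpha(t)$, $\xi$ and $\beta(t)$ are centered and regular. The operators $\Phi$ and $\Psi$ are regular, and $\E\Phi^-=\E\Psi=0$.
\end{lemma}

\proof The means vanish by the symmetries. By the Cauchy-Schwarz inequality, the trilinear map defined by a tensor $B$ on $\cQ$ satisfies
\begin{equation}\label{hs}
\|B(u,v,w)\|\le\|B\|\,\|u\|\,\|v\|\,\|w\|_\infty,
\end{equation}
where $\|B\|$ is the Euclidean norm and any of the three vectors may play the role of $w$. Since $n_j\le1/N$, equation \eqref{va} gives
\begin{equation}\label{grad}
\|\nabla\alpha(t)\|\le e^{12\kappa_0t}N^{-1/2}+4\int_0^te^{12\kappa_0(t-u)}\|\alpha(u)\|_\infty\,du .
\end{equation}
Take $k=\log N$, so that $(L+1)^{1/k}\le K$. Let $y(t)$ be the $L^k$ norm of $e^{-12\kappa_0t}\|\alpha(t)\|_\infty$. Applying \eqref{pisier} to each coordinate, we find
\[
y(t)\le K\sqrt k\Bigl(N^{-1/2}+\int_0^ty\Bigr),\qquad\text{hence}\qquad y(t)\le K\sqrt k\,e^{K\sqrt k\,t}N^{-1/2}.
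\]
So $\|\alpha(t)\|_\infty\prec N^{-1/2}$, and $\alpha(t)$ is regular by \eqref{grad}.

Then $\Phi$ is regular by \eqref{vp} and \eqref{hs}. The vector $\xi$ is regular because $L\prec N$, and so is $\beta=\Phi\xi$. For $\Psi$ we use the product rule, bounding the variation of $\tilde C$ by \eqref{hs} with $w=\alpha$. \qed

\subsection{Averaging over $C$}\label{secibp}

Write $\tilde\Gamma=\Gamma(\tilde c,\tilde r)$ and $\tilde D=D(\tilde c)$.

\begin{proposition}\label{approx}
For $j\le L$,
\begin{align*}
\partial_t\tilde c_j(t,s)&=-\int_0^t\tilde\Gamma_j(t,u)\tilde c_j(u,s)\,du+\int_0^s\tilde D_j(t,u)\tilde r_j(s,u)\,du+f_j(t,s),\\
\partial_t\tilde r_j(t,s)&=-\int_s^t\tilde\Gamma_j(t,u)\tilde r_j(u,s)\,du+g_j(t,s)\qquad(t\ge s),
\end{align*}
with $|f|_0\prec1/N$ and $|g|_0\prec1$.
\end{proposition}

The following lemma replaces the counting of faces in \cite{DELRV}.

\begin{lemma}\label{factor}
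Let $M$ be a regular matrix, and let $u^i,w^i$ be centered regular vectors, all indexed by $j\le L$. Put $X^i_j=u^i_jw^i_j$. If $\{a,b,c,d\}=\{1,2,3,4\}$, then
\begin{gather}
\sum_qM_{q_aq_b}\,w^a_{q_a}u^b_{q_b}\,X^c_{q_c}X^d_{q_d}\prec1/N,\label{off}\\
\E\sum_qM_{q_aq_a}\prod_{i\ne a}X^i_{q_i}-\sum_q\E M_{q_aq_a}\prod_{i\ne a}\E X^i_{q_i}\prec1/N.\label{diag}
\end{gather}
\end{lemma}

\proof Write the resonance condition as $\int_0^{2\pi}e^{i\theta(q_1+q_2-q_3-q_4)}\frac{d\theta}{2\pi}$, and put $\hat X(\theta)=\sum_je^{ij\theta}X_j$. We have $\|X^i\|\le\|u^i\|_\infty\|w^i\|\prec N^{-1/2}$. By Parseval's identity, the sum in \eqref{off} is at most $\|M\|\,\|w^a\|\,\|u^b\|\,\|X^c\|\,\|X^d\|\prec1/N$.

For \eqref{diag}, redefine $X^a_j=M_{jj}/N$. The sum is then $N\int\prod_i\hat X^i(\pm\theta)\frac{d\theta}{2\pi}$. For all four values of $i$, the scalar $\hat X^i(\theta)$ is regular and $\|\E X^i\|\prec N^{-1/2}$. Split each factor into its mean and its fluctuation. Terms with exactly one fluctuation have zero expectation. In a term with two or more, each fluctuation is $\prec N^{-1/2}$ uniformly in $\theta$. The remaining factors, at most two, are $\prec N^{-1/2}$ in $L^2(d\theta)$. Such a term is therefore $\prec N\cdot N^{-2}$. \qed

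\head{Proof of Proposition \ref{approx}.} Let $\varphi$ be deterministic with $|\varphi_j|\le1$. Omitting the argument $t$, the equations of motion give
\begin{align}
\partial_t\sum_j\varphi_j\tilde c_j&=-i\,\E\sum_q\tilde C_q\,\varphi_{q_1}\bar\alpha_{q_1}(s)\,\bar\alpha_{q_2}\alpha_{q_3}\alpha_{q_4},\label{ec}\\
\frac1N\,\partial_t\sum_j\varphi_j\tilde r_j&=-i\,\E\sum_q\tilde C_q\,\varphi_{q_1}\bar\xi_{q_1}\bigl(\bar\beta_{q_2}\alpha_{q_3}+2\bar\alpha_{q_2}\beta_{q_3}\bigr)\alpha_{q_4}.\label{er}
\end{align}
Replace the explicit factor $\tilde C_q$ by $C_q$ and integrate by parts. By \eqref{ensemble}, on $\Omega$ this turns $C_q$ into the variation in the direction $B=B^q$. The complement of $\Omega$ causes an error $\prec L^3N^{-A/2}$, which is negligible for $A\ge10$. We have
\[
F_{B^q}(\alpha)=-\frac i4\Bigl(e_{q_1}\bar\alpha_{q_2}\alpha_{q_3}\alpha_{q_4}+e_{q_2}\bar\alpha_{q_1}\alpha_{q_3}\alpha_{q_4}+e_{q_3}\bar\alpha_{q_4}\alpha_{q_1}\alpha_{q_2}+e_{q_4}\bar\alpha_{q_3}\alpha_{q_1}\alpha_{q_2}\Bigr),
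\]
where $e_j$ are the coordinate vectors. By \eqref{va} and \eqref{vb}, the variation of the factor with index $q_a$ is a time integral of finitely many terms $M_{q_aq_b}\prod_{i\ne b}w^i_{q_i}$. Here $M$ is one of $\Phi^\pm,\Psi^\pm$ and each $w^i$ is $\alpha$ or $\beta$, up to conjugation.

The terms with $b\ne a$ are $\prec1/N$ by \eqref{off}. The terms with $b=a$ factorize by \eqref{diag}, and only those with $M=\Phi^+$ or its conjugate survive. In \eqref{ec}, they are the integrals over $u$ of $\sum_q\varphi_{q_1}$ times
\[
\begin{array}{ll}
a=1:&+\frac14\,\tilde r_{q_1}(s,u)\,(\tilde c_{q_2}\tilde c_{q_3}\tilde c_{q_4})(t,u),\qquad 0\le u\le s,\\[4pt]
a=2:&+\frac14\,(\tilde r_{q_2}\tilde c_{q_3}\tilde c_{q_4})(t,u)\,\tilde c_{q_1}(u,s),\qquad 0\le u\le t,\\[4pt]
a=3,4\text{ together}:&-\frac12\,(\tilde c_{q_2}\tilde r_{q_3}\tilde c_{q_4})(t,u)\,\tilde c_{q_1}(u,s),\qquad 0\le u\le t.
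\end{array}
\]
These are the two integrals in the first equation.

In \eqref{er}, the factor with index $q_1$ becomes $\E\,\bar\xi_{q_1}w^1_{q_1}$, which by the symmetries vanishes unless $w^1=\beta$. So the variation must act on $\beta$ through the first integral in \eqref{vb}, and must put $\beta(u)$ at the index $q_1$. The result is the last two lines above, with $\tilde c_{q_1}(u,s)$ replaced by $\tilde r_{q_1}(u,s)/N$ and with $s\le u\le t$.

All errors are $\prec1/N$ uniformly in $\varphi$. Duality gives the bounds on $f$ and $g$. \qed

\subsection{Stability of the melonic equations}\label{secstab}

\begin{proposition}\label{stab}
For $t,s\le T$, we have $|\tilde c(t,s)-c(t,s)|_0\prec1/N$.
\end{proposition}

\proof We know that $|\tilde c|_0\le4$ and $\|\tilde c\|_\infty\prec1/N$, hence $\|\tilde D\|_\infty\prec1/N$. We first need a bound on the response that is independent of $N$.

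Let $\hat r_j$ be the resolvent of $\tilde\Gamma_j$ for $j\le L$, and $\hat r_j=0$ for $j>L$. Let $\rho(\tau)=\sup_{|t-s|\le\tau}\|\hat r(t,s)\|_\infty$. Since $\tilde r_j-\hat r_j=\int_s^t\hat r_j(t,u)g_j(u,s)\,du$, we have, for $t\ge s$,
\begin{equation}\label{hat}
|\tilde r-\hat r|_0\prec\rho(t-s),\qquad
\|\tilde\Gamma-\Gamma(\tilde c,\hat r)\|_\infty\le\|\tilde c\|_\infty|\tilde c|_0\,|\tilde r-\hat r|_0\prec\rho(t-s)/N.
\end{equation}
With \eqref{tri}, this gives $\|\tilde\Gamma(t,s)\|_\infty\le13\rho(t-s)$ for small $\delta$ and large $N$. By \eqref{catalan} with $\theta=13$, both $\rho$ and $\tilde\Gamma$ are bounded independently of $N$.

Now put
\[
x(\tau)=\sup_{t,s\le\tau}\Bigl(|\tilde c-c|_0+\sup_j\jb j^{-1/\delta}|\hat r_j-r_j|\Bigr).
\]
By Proposition \ref{global}, $|c|_{1/\delta}$ and $|D|_{1/\delta}$ are bounded independently of $N$. The modes $j>L$ therefore contribute at most $K/N$ to $x$. Also $x(0)\le K/N$.

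In a resonant quadruple, each $\jb{q_i}$ is at most the product of the other three. Hence $|\Gamma_j(c,\hat r-r)|\le K\jb j^{1/\delta}x$. Moreover, $\|\Gamma(\tilde c,\hat r)-\Gamma(c,\hat r)\|_\infty\le Kx$. Together with \eqref{hat}, this gives
\[
|\tilde\Gamma_j-\Gamma_j|\le K\jb j^{1/\delta}x+KN^{-1+K_0\delta},\qquad|\tilde D-D|_0\le Kx .
\]
Subtract \eqref{SDr} from the equation for $\hat r$, and \eqref{ode} for $c$ from the equation for $\tilde c$. The differences of the integrands are
\[
(\tilde\Gamma-\Gamma)r+\tilde\Gamma(\hat r-r),\qquad(\tilde\Gamma-\Gamma)c+\tilde\Gamma(\tilde c-c),\qquad
\tilde D(\tilde r-\hat r)+(\tilde D-D)\hat r+D(\hat r-r).
\]
In the norms that define $x$, each is at most $Kx+KN^{-1+K_0\delta}$. For $t\ge s$, integrate $\hat r-r$ from $(s,s)$ to $(t,s)$. Integrate $\tilde c-c$ first along the diagonal to $(s,s)$, and then to $(t,s)$. We obtain
\[
x(\tau)\le KN^{-1+K_0\delta}+K\int_0^\tau x ,
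\]
with $K$ independent of $N$. Gronwall's lemma concludes the proof. \qed

\head{Proof of Theorem \ref{T2}.} Existence and uniqueness are in Proposition \ref{wp}. Let $\tilde S=\sum_{j\le L}j^\gamma|\alpha_j(t)|^2$, computed with the regularized flow. The scalar $L^{-\gamma}\tilde S$ is regular, and $\sum_{j>L}j^\gamma c_j\le KN^{\gamma-1}$. By Proposition \ref{stab} and \eqref{pisier},
\[
\E\tilde S-\Sm_\gamma(t)\prec L^\gamma N^{-1},\qquad\tilde S-\E\tilde S\prec L^\gamma N^{-1/2}.
\]
It remains to compare $\tilde S$ with the true norm $S_\gamma(t)$. By \eqref{poly}, every $W_{\gamma'}$ is $\prec1$ along the true flow. On $\Omega$, the regularized flow is the restriction of $\alpha^L$ to $j\le L$, and the exponential in \eqref{trunc} is $e^{O(\sqrt{\log N})}$. Using \eqref{poly} and \eqref{trunc} with a large exponent $\gamma'$, we see that $(S_\gamma-\tilde S)\mathbf 1_\Omega$ is smaller in $L^k$ than any power of $N$. On the complement of $\Omega$, the Cauchy-Schwarz inequality bounds the $L^k$ norm by $KN^{K_0\delta}L^\gamma N^{-A/(2k)}$. We conclude by taking $A$ large and $\delta$ small. \qed

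\section{The infinite cascade}

Throughout this section, $s_\gamma=\Sm_\gamma$. Constants are absolute until Section \ref{secrate}. We group the excited modes into dyadic blocks $I_l=[2^l,2^{l+1})$, $l\ge0$, and put
\[
P_l=\sum_{j\in I_l}c_j,\qquad m_l(t)=P_l(t,t),\qquad m=\sum_lm_l,\qquad J_\gamma(T)=\int_0^T\sum_l2^{l\gamma}m_l(t)^2\,dt .
\]
Conservation of energy gives $m(t)\le E$ at all times. So for small $E$ the mode $0$ always holds most of the mass, and we call it the condensate. Theorem \ref{T3} will follow from the next proposition.

\begin{proposition}\label{casc}
Suppose that $E\le E_0$ and $T\ge1$. There is a function $w$ with $\sup w+\int w\le K$ such that $|r_j(t,s)|,|\Gamma_j(t,s)|\le w(|t-s|)$ on $[0,T]^2$ for all $j$. Moreover,
\begin{equation}\label{convex}
s_{3/2}(T)-s_{3/2}(0)\ge J_{3/2}(T)/K,\qquad s_{1/2}(0)-s_{1/2}(T)\ge J_{1/2}(T)/K .
\end{equation}
\end{proposition}

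We first study the pure condensate, and then run a continuity argument on the difference $c_0-r_0$.

\subsection{The pure condensate}

If $E=0$, then $c_j=0$ for $j\ge1$. Hence $\Gamma_0=\frac14c_0^2r_0$, $D_0=\frac14c_0^3$, and $\Gamma_j=\frac12c_0^2r_j$ for $j\ge1$. By \eqref{ward}, the difference $c_0-r_0$ solves a homogeneous Volterra equation, so it vanishes. The equations for $r$ are then invariant under time translation. Thus $c_0=r_0=a(t-s)$ and $r_j=b(t-s)$ for $j\ge1$, where $a$ and $b$ are even and
\[
\dot a=-\tfrac14\,a^3*a,\qquad\dot b=-\tfrac12\,(a^2b)*b,\qquad a(0)=b(0)=1 .
\]
Here $*$ is convolution on $[0,\infty)$. The function $a=c_0$ is positive definite. So is $b$, by the Neumann series for the linear equation $b=\cR_1[1,\frac12a^2b]$. In particular $|a|,|b|\le1$.

\begin{lemma}\label{decay}
The functions $a$ and $b$ are integrable, and $\int_{\mathbb R}ab>0$.
\end{lemma}

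\proof Let $f$ be $a$ or $b$, and let $\Gamma_f=\theta a^2f$ with $\theta=\frac14$ or $\frac12$ respectively. Let $\nu_f$ be the spectral probability measure of $f$. For $\mathrm{Re}\,z>0$, the Laplace transforms satisfy $\hat f=1/(z+\hat\Gamma_f)$. The functions $x_f=\mathrm{Re}\,\hat f$ and $y_f=\mathrm{Re}\,\hat\Gamma_f$ are $\pi$ times the Poisson integrals of $\nu_f$ and $\theta\,\nu_a*\nu_a*\nu_f$. They are positive, and
\begin{equation}\label{xy}
x_f=\frac{\mathrm{Re}\,z+y_f}{|z+\hat\Gamma_f|^2},\qquad\text{so that}\qquad x_fy_f\le1 .
\end{equation}

\emph{Step 1: $a\in L^4$.} By \eqref{xy}, $x_ay_a\le\frac12(x_a+y_a)$. Integrate over the line $\mathrm{Re}\,z=\zeta$. Plancherel's identity gives $\int_0^\infty e^{-2\zeta t}a^4\,dt\le K$, and we let $\zeta\to0$.

\emph{Step 2: $a\in L^3$.} Now $\Gamma_a\in L^2$. So $\hat\Gamma_a$ has finite boundary values almost everywhere, and their real part is positive on a set of positive measure. By \eqref{xy}, the measure $\nu_a$ has a non-zero absolutely continuous part. This part is even, so $\nu_a*\nu_a$ dominates a multiple of Lebesgue measure on some interval $[-h,h]$. Consequently,
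\begin{equation}\label{spread}
y_f(\zeta+i\omega)\ge\frac1K\int_{\omega-h}^{\omega+h}x_f(\zeta+i\omega')\,d\omega' .
\end{equation}
Let $I$ be an open interval of length $h$ with $\nu_a(I)>0$. Letting $\zeta\to0$ in \eqref{xy} and \eqref{spread}, we find that $\nu_a$ has a density at most $K/\nu_a(I)$ on $I$. Hence $\int_I\nu_a^{3/2}\le K\nu_a(I)^{1/2}$. The second moment of $\nu_a$ is $-\ddot a(0)=\frac14$. By the Cauchy-Schwarz inequality, these bounds are therefore summable over a regular covering of $\mathbb R$. So $\nu_a\in L^{3/2}$, and $a\in L^3$ by the Hausdorff-Young inequality.

\emph{Step 3: if $\Gamma_f\in L^1$, then $f\in L^1$.} In this case $y_f$ is continuous up to the imaginary axis, and is not identically zero on it. If $y_f(i\omega)>0$, then $x_f$ is continuous and positive near $i\omega$. By \eqref{spread}, $y_f$ is then positive on $i(\omega-h,\omega+h)$. So $y_f>0$ on the whole axis, and $z+\hat\Gamma_f(z)\ne0$ for $\mathrm{Re}\,z\ge0$. For an integrable kernel, this condition implies that the resolvent is integrable, by the Paley-Wiener theorem \cite[Chapter 3, Theorem 3.5]{GLS}.

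Step 3 applies to $a$ by Step 2, and then to $b$ because $|\Gamma_b|\le|a|$. Finally, $x_a$ and $x_b$ are positive on the imaginary axis, so $\int ab>0$ by Plancherel's identity. \qed

\subsection{Control of the condensate at all times}

In the next three lemmas, $\eta$ is a sufficiently small absolute constant, and we assume that
\begin{equation}\label{hyp}
E\le\eta,\qquad|c_0-r_0|\le\eta\quad\text{on }[0,T]^2 .
\end{equation}
The constants $K$ depend neither on $\eta$ nor on $T$. Put $r_0^*=a$ and $r_j^*=b$ for $j\ge1$. For $\tau\le T$, let
\[
e(\tau)=\sup_j\ \sup_{t-s=\tau}|r_j(t,s)-r^*_j(\tau)|,\qquad w=|a|+|b|+e .
\]

\begin{lemma}\label{resp}
We have $\sup e+\int_0^Te\le K\eta$.
\end{lemma}

\proof Let $\theta_0=\frac14$ and $\theta_j=\frac12$ for $j\ge1$. The terms of $\Gamma_j$ with two factors $c_0$ sum to $\theta_jc_0^2r_j$, and the others are at most $KEw$ in total. Since $|c_0-a|\le\eta+e$ and $|c_0|\le1$, we have
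\[
|c_0^2-a^2|\le2(\eta+e),\qquad c_0^2\le|a|+\eta+e .
\]
Therefore $|\Gamma_j-\theta_ja^2r_j^*|\le K(\eta+e)w$, with the right-hand side evaluated at $|t-s|$. The resolvent identity gives
\[
e\le K\,w*\bigl((\eta+e)w\bigr)*w .
\]
Put $v(\tau)=\sup_{[0,\tau]}e+\int_0^\tau e$. This function is continuous and $v(0)=0$. As long as $v\le1$, Lemma \ref{decay} bounds $w$ in $L^1\cap L^\infty$, and so $v(\tau)\le K\int_0^\tau(\eta+v)w$. Gronwall's lemma gives $v\le K\eta$. For small $\eta$ this is less than $1$, so the bound holds up to $T$. \qed

\medskip
Thus $w$ is bounded in $L^1\cap L^\infty$, and it dominates $r_j$ and, by \eqref{tri}, $\Gamma_j$. Moreover, for $j\ge1$, the kernel $c_0r_j-ab$ is dominated by a function of $|t-s|$ with integral at most $K\eta$.

\begin{lemma}\label{conv}
If $T\ge1$, then \eqref{convex} holds.
\end{lemma}

\proof Let $\gamma\in\{\frac12,\frac32\}$ and use \eqref{moment} with $\varphi_j=j^\gamma$.

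\head{Reduction to collisions with the condensate.} Let $k\ge k'$ be the two largest of $q_2,q_3,q_4$. If $k'=0$, then $\Delta\varphi(q)=0$. Otherwise \eqref{delta} gives $|\Delta\varphi(q)|\le K(kk')^{\gamma/2}(k'/k)^{1/4}$. By Schur's test on the dyadic blocks,
\begin{equation}\label{schur}
\sum_{k\ge k'\ge1}(kk')^{\gamma/2}(k'/k)^{1/4}\,|c_kc_{k'}|(t,s)\le K\sum_l2^{l\gamma}\bigl(m_l(t)^2+m_l(s)^2\bigr).
\end{equation}
So the terms in which $q_2,q_3,q_4$ are all non-zero contribute at most $KEJ_\gamma$.

Consider the terms in which exactly one of $q_2,q_3,q_4$ vanishes. If $q_1=0$, then $\Delta\varphi(q)=0$. If $q_1\ge1$, we replace $c_0r_{q_1}$ by $ab$, at a total cost $K\eta J_\gamma$ by \eqref{schur}. Adding the cases $q_2=0$, $q_3=0$ and $q_4=0$, we obtain
\begin{equation}\label{main}
s_\gamma(T)-s_\gamma(0)=\frac14\sum_{k,k'\ge1}\psi(k,k')\iint_{[0,T]^2}(ab)(t-s)\,c_kc_{k'}+O(\eta J_\gamma),
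\end{equation}
where
\[
\psi(k,k')=(k+k')^\gamma+|k-k'|^\gamma-2\max(k,k')^\gamma .
\]
This is the second difference that appears in \cite{EV,KV}. It has the sign of $\gamma-1$, and $|\psi|\ge2^{l\gamma}/K$ on $I_l\times I_l$.

Each integral in \eqref{main} is non-negative, because its integrand is positive semi-definite. We may therefore keep only the pairs $k,k'$ that lie in the same block. By Lemma \ref{decay}, the Fourier transform of $ab$ is non-negative, continuous, and positive at $0$. So there is a Fej\'er kernel $\chi\ge0$, with $\chi\ge1/K$ on $[-1,1]$, such that $ab-\chi$ is positive definite. Since $P_l^2\succeq0$, the modulus of the sum in \eqref{main} is at least $H/K$, where
\[
H=\sum_l2^{l\gamma}\iint_{|t-s|\le1}P_l(t,s)^2\,dt\,ds .
\]
It remains to show that $H\ge J_\gamma/K$, since the error in \eqref{main} is then absorbed for small $\eta$.

\head{Coherence over short times.} Put $M_l=\sum_{l'\ge l-1}m_{l'}$. If $q_1\in I_l$, then $\max(q_3,q_4)\ge2^{l-1}$. Hence $\sum_{j\in I_l}|D_j(t,u)|\le M_l(t)+M_l(u)$, and \eqref{ode} gives
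\[
|\partial_tP_l(t,s)|\le g_l(t)+g_l(s),\qquad g_l(t)=KM_l(t)+K\int_0^Tw(|t-u|)M_l(u)\,du .
\]
Young's inequality, in $t$ and in $l$, yields $\sum_l2^{l\gamma}\int_0^Tg_l^2\le KJ_\gamma$. Now
\[
m_l(s)\le|P_l(t,s)|+\Bigl|\int_s^t\bigl(g_l(u)+g_l(s)\bigr)\,du\Bigr| .
\]
Square this, multiply by $2^{l\gamma}$, sum over $l$, and integrate over $|t-s|\le h$ in $[0,T]^2$, where $h\le1\le T$. We get $hJ_\gamma\le2H+Kh^3J_\gamma$. A small absolute $h$ gives $H\ge J_\gamma/K$. \qed

\medskip
The concave moment controls the total disturbance felt by the condensate. Indeed, $m^2\le K\sum_l2^{l/2}m_l^2$ and $s_{1/2}(0)\le E$, so that
\begin{equation}\label{m2}
\int_0^Tm(t)^2\,dt\le KE .
\end{equation}
For $T\le1$ this is immediate from $m\le E$.

\begin{lemma}\label{close}
If $E$ is smaller than an absolute constant, then $|c_0-r_0|\le K_1E$ on $[0,T]^2$, with $K_1$ absolute.
\end{lemma}

\proof In $\Gamma_0$, all terms with a factor $c_0$ cancel except one. More precisely, $\Gamma_0=\frac14c_0^2r_0+\Gamma'$, where
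\[
\Gamma'=\frac12\sum_{k\ge k'\ge1}c_kc_{k'}\,r_{k-k'}-\frac14\sum_{k,k'\ge1}c_kc_{k'}\,r_{k+k'},\qquad|\Gamma'(t,s)|\le m(t)m(s)\,w(|t-s|).
\]
Similarly, $D_0=\frac14c_0^3+D'$ with $D'\succeq0$. Each term of $D'$ has at least two non-zero indices, so $|D'(t,s)|\le Km(t)m(s)$. By \eqref{SDc} and \eqref{ward}, the kernel $X=c_0-r_0$ solves
\[
X=\cR_0\bigl[-m(0),\ \tfrac14c_0^2X+D'-\Gamma'\bigr].
\]

We now dominate the source by a positive kernel. By Schur's test, $\Gamma_j$ has norm at most $K$ as an operator on $L^2[0,T]$. So \eqref{ward} gives $\pm r_j\preceq U_j$, where
\[
U_j(t,s)=r_j(t,0)r_j(s,0)+K\int_0^{\min(t,s)}r_j(t,u)r_j(s,u)\,du .
\]
These kernels are uniformly bounded. Let $\Xi$ be the sum of $D'$ and of the kernel obtained from $\Gamma'$ by replacing each $\pm r_j$ by $U_j$. Then $\pm(D'-\Gamma')\preceq\Xi$ and $|\Xi(t,s)|\le Km(t)m(s)$.

Let $Y$ solve the linear Volterra equation
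\[
Y=\cR_0\bigl[m(0),\ \tfrac14c_0^2Y+\Xi\bigr].
\]
Comparing the Neumann series term by term gives $\pm X\preceq Y$. Hence $|X|$ and $|Y|$ are both at most $y=\sup_{t\le T}Y(t,t)$. In \eqref{balance} for $Y$, the two terms $\frac14c_0^2Yr_0$ cancel, which leaves
\[
Y(t,t)=m(0)+\iint_{[0,t]^2}(\Xi\,r_0-\Gamma'Y)\le E+K(1+y)\int_0^Tm^2 .
\]
By \eqref{m2}, $y\le E+KE(1+y)$. So $y\le K_1E$ for small $E$. \qed

\head{Proof of Proposition \ref{casc}.} Fix $\eta$ as above. Choose $E_0<\eta$ so small that Lemma \ref{close} applies and $K_1E_0\le\eta/2$. Hypothesis \eqref{hyp} holds for small $T$, and Lemma \ref{close} improves its second bound to $\eta/2$. By continuity, it holds for every $T$. The proposition then follows from Lemmas \ref{resp} and \ref{conv}. \qed

\subsection{The rate of growth}\label{secrate}

\noindent{\bf Proof of Theorem \ref{T3}.} Let $\gamma\ge2$ be an integer, and let $k\ge k'$ be the two largest of $q_2,q_3,q_4$. By \eqref{delta}, $|\Delta(j^\gamma)(q)|\le Kk^{\gamma-1}k'$. Then \eqref{moment} and Proposition \ref{casc} give
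\[
s_\gamma(T)\le s_\gamma(0)+KE\int_0^Ts_{\gamma-1}(t)\,dt .
\]
Since $s_1=E$, induction proves the upper bound for integer $\gamma$. H\"older's inequality extends it to all $\gamma\ge1$.

For the lower bound, put $R=2s_2(t)/E\le K(1+Et)$. The modes $j>R$ carry at most half of the energy. Therefore
\[
\frac E2\le\sum_{2^l\le R}2^{l+1}m_l\le KR^{1/4}\Bigl(\sum_l2^{3l/2}m_l^2\Bigr)^{1/2}.
\]
It follows that $J_{3/2}(T)\ge K^{-1}E^2\int_0^T(1+Et)^{-1/2}\,dt$. Together with \eqref{convex} and $s_{3/2}\ge E$, this is the lower bound for $\gamma=\frac32$.

The function $\gamma\mapsto\log(s_\gamma(t)/E)-(\gamma-1)\log(1+Et)$ is convex and vanishes at $\gamma=1$. Uniformly in $t$, it is bounded above at $\gamma=2$ and below at $\gamma=\frac32$. It is therefore bounded below, uniformly in $t$, at every $\gamma>1$.

Finally, $m^2$ is integrable on $[0,\infty)$ by \eqref{m2}. Also $m=1-c_0(t,t)$ is Lipschitz, by \eqref{balance} and Proposition \ref{casc}. Hence $m(t)\to0$. \qed

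\subsection{The cascade in the random flow}

\noindent{\bf Proof of Theorem \ref{T4}.} Let $(\check r,\check c)$ be the melonic solution with profile $(1-E_0,E_0,0,\dots)$, and put
\[
\sigma_\gamma(t)=\sum_{J\ge0}(2J+1)^\gamma\,\check c_J(t,t).
\]
Theorem \ref{T3} gives the stated bounds on $\sigma_\gamma$. For fixed $\Lambda$, the profiles \eqref{bands} are admissible. By Theorem \ref{T2}, it suffices to show that $\ell^{-\gamma}\Sm_\gamma\to\sigma_\gamma$ on $[0,T]$ as $\Lambda\to\infty$, uniformly in $t$ and $N$.

Write each integer as $j=(2J+1)\ell+x$ with $-\ell\le x<\ell$, and call $J$ its block and $x$ its offset. Then $j\ge0$ exactly when $J\ge0$. Set all kernels with negative index to $0$. Let $r^{(k)}$ and $c^{(k)}$ be the coefficients of $\lambda^{2k}$ in the proof of Theorem \ref{T1}. We claim that, for $2k+1<\Lambda$,
\begin{itemize}
\item $c_j^{(k)}=0$ unless $|x|\le(2k+1)N$, and the sum of $c^{(k)}_j$ over the block $J$ is $\check c^{(k)}_J$;
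\item $r^{(k)}_j=\check r^{(k)}_J$ whenever $|x|<\ell-2kN$.
\end{itemize}
This is clear for $k=0$, and we argue by induction. As long as no offset reaches $\ell$, the resonance condition holds separately for blocks and for offsets.

A term of $\Gamma_j$ of order $k'$ contains $c^{(k_1)}c^{(k_2)}r^{(k_3)}$ with $k_1+k_2+k_3=k'$. The modulus of the offset of $r$ exceeds that of $j$ by at most $2(k'+1-k_3)N$. So $\Gamma_j^{(k')}=\check\Gamma_J^{(k')}$ for $k'<k$ and $|x|<\ell-2(k'+1)N$, and \eqref{SDr} gives the second claim.

Likewise, for $k'<k$, the kernel $D^{(k')}$ is supported on $|x|\le(2k'+3)N$ and has the block sums $\check D^{(k')}_J$. In \eqref{SDc} it is multiplied by coefficients of $r$ of order at most $k-1-k'$. These are constant on that part of each block, because $2k+1<\Lambda$. The same is true on the support of $n$ for the coefficients of order at most $k$. This gives the first claim.

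For fixed $k$, the coefficient $c^{(k)}$ is bounded in $\ell^1$ and supported on a bounded number of blocks, where $j/\ell=2J+1+O(k/\Lambda)$. So each Taylor coefficient of $\ell^{-\gamma}\Sm_\gamma$ tends to that of $\sigma_\gamma$, uniformly in $N$. By Theorem \ref{T1}, applied with the scale $\ell$ in place of $N$, these functions are uniformly bounded in a fixed complex neighborhood of $[0,T]$. Vitali's theorem concludes the proof. \qed

\appendix

\section{Proof of Lemma \ref{injlem}}\label{app}

The tensor $C$ is an average of eight tensors with independent standard entries, and a complex vector splits into two real ones. It therefore suffices to bound
\[
B(u^1,\dots,u^4)=\sum_q\mu_qG_q\prod_iu^i_{q_i}
\]
on real unit vectors, outside an event of probability $L^{-x^2}/8$.

Let $\mathcal N$ be the set of vectors in the unit ball whose entries, indexed by $j\le L$, are integer multiples of $1/(8(L+1))$. Rounding toward zero moves a vector by at most $1/8$. So the supremum of $|B|$ is at most twice its maximum on $\mathcal N^4$. At most $L^{Ks}$ elements of $\mathcal N$ have $s$ or fewer non-zero entries. By a union bound, the following holds outside an event of probability $L^{-x^2}/8$: for all $s\ge1$ and all $v^i\in\mathcal N$ with at most $s$ non-zero entries,
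\begin{equation}\label{union}
|B(v^1,\dots,v^4)|\le Kx\sqrt{s\log L}\,\Bigl(\sum_q\prod_i|v^i_{q_i}|^2\Bigr)^{1/2}.
\end{equation}

Now let $u^1,\dots,u^4\in\mathcal N$. Rank the entries of each $u^i$ by decreasing modulus. Let $V^i_a$ be the set of positions with rank in $[2^a,2^{a+1})$, and call $a$ their level. The numbers $h_{i,a}=2^{a/2}\max_{V^i_a}|u^i|$ satisfy $\sum_ah_{i,a}^2\le3$. The measure
\[
\nu_i(j)=\sum_{q\in\cQ,\;q_i=j}\ \prod_{i'\ne i}|u^{i'}_{q_{i'}}|^2
\]
has total mass at most $1$, because three indices of $q$ determine the fourth.

Split the sum defining $B$ according to the largest level $a$ among the four indices and the first slot $i$ that attains it. Each piece is $B$ evaluated on restrictions of the four vectors. These restrictions lie in $\mathcal N$ and have fewer than $2^{a+1}$ non-zero entries. For them, the sum in \eqref{union} is at most $2^{-a}h_{i,a}^2\,\nu_i(V^i_a)$. By the Cauchy-Schwarz inequality,
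\[
|B(u^1,\dots,u^4)|\le Kx\sqrt{\log L}\,\sum_{i,a}h_{i,a}\,\nu_i(V^i_a)^{1/2}\le Kx\sqrt{\log L}.
\]
\qed

\end{document}
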